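\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\VRep}{VRep}

\begin{document}

\title{Inverse $Z$-polynomials of matroids are strictly unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the inverse $Z$-polynomial of every matroid is strictly unimodal, equivariantly for any finite group of symmetries. This settles the unimodality conjectures of Gao--Ruan--Xie and Gao--Li--Xie. The main step is to write this polynomial as an $SL_2$ character whose multiplicities are given by the inverse Kazhdan--Lusztig polynomials of the matroid and of its truncation. We also show that the Kazhdan--Lusztig polynomial of a truncation always has the largest possible degree.
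\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Kazhdan--Lusztig theory of matroids, begun by Elias--Proudfoot--Wakefield \cite{EPW}, attaches four polynomials to a loopless matroid $M$ of rank $r$. The first two are the Kazhdan--Lusztig polynomial $P_M$ and the $Z$-polynomial $Z_M$ of Proudfoot--Xu--Young \cite{PXY}. Inverting them in the incidence algebra of the lattice of flats gives, up to sign, the inverse Kazhdan--Lusztig polynomial $Q_M$ of Gao--Xie \cite{GX} and the inverse $Z$-polynomial $Y_M$ of Ferroni--Matherne--Stevens--Vecchi \cite{FMSV}. When a finite group $W$ acts on $M$, all four have refinements whose coefficients are virtual representations of $W$. The definitions are recalled in section \ref{se:polys}.

Both $Z_M$ and $Y_M$ are palindromic of degree $r$. Braden--Huh--Matherne--Proudfoot--Wang \cite{BHMPW} realized $Z_M$ as the Poincar\'e polynomial of a module satisfying the hard Lefschetz theorem, so $Z_M$ is unimodal. Gao--Ruan--Xie \cite{GRX} conjectured that $Y_M$ is unimodal too, and proved this for sparse paving matroids. Gao--Li--Xie \cite[Conjecture 1.2]{GLX} then conjectured that $Y_M$ is equivariantly unimodal. This means that, up to the middle degree, each coefficient is isomorphic to a subrepresentation of the next. In this paper we prove both conjectures and show that all these inclusions are proper. We do not address the log-concavity conjectures made in the same papers.

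The other known proof that $Z_M$ is unimodal shows that it is a nonnegative combination of the polynomials $t^k(1+t)^{r-2k}$ \cite{FMSV}. This fails for $Y_M$, since three points on a line give $Y_M=2+3t+2t^2$. In fact the ratios between the coefficients of $Y_M$ can all be arbitrarily close to $1$ (section \ref{se:examples}). The deletion formula of Braden--Ferroni--Matherne--Nepal \cite{BFMN} does not give a direct induction either, because it has terms of both signs. We work with truncation instead of deletion.

\subsection{Truncation and $SL_2$ characters}

A palindromic polynomial of degree $r$ is a unique combination of the strings $t^k+t^{k+1}+\dots+t^{r-k}$, which are the shifted irreducible characters of $SL_2$. Unimodality follows if the multiplicities of these strings are nonnegative.

Let $\tr M$ denote the truncation of $M$ to rank $r-1$. We show that the generating function for the multiplicities in $Y_M$ is
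\[
Q_M+t\,Q_{\tr M}.
\]
The proof of this identity is elementary. The coefficients of inverse Kazhdan--Lusztig polynomials are actual representations by \cite{BHMPW}, and the two conjectures follow.

\subsection{Strictness and non-degeneracy}

To get strict inequalities we must show that no multiplicity vanishes. The term $Q_M$ does not help here, since it can be a constant. So we compare $\tr M$ with a more special quotient of $M$, in which a chosen hyperplane $H$ remains a flat. The inverse Kazhdan--Lusztig coefficients of the two quotients differ exactly by the multiplicities for $M|H$, which allows an induction. This comparison is in the spirit of the relaxation arguments of Ferroni--Vecchi \cite{FV} and Ferroni--Nasr--Vecchi \cite{FNV}.

The result also says something about $P_M$. Gedeon--Proudfoot--Young \cite{GPY2} call a matroid non-degenerate if its Kazhdan--Lusztig polynomial has the largest degree allowed by its rank. Ferroni--Vecchi \cite{FV} proved this for matroids obtained by relaxing a circuit-hyperplane. We prove it for all truncations, and hence for all free extensions (Theorem \ref{thm:nondeg}).

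\subsection{Organization}

Section \ref{sec:setup} defines the polynomials and the truncations, and states the results that we take from \cite{BHMPW}. Section \ref{sec:main} contains the main theorem and deduces the conjectures from it. The application to non-degeneracy is in section \ref{sec:nondeg}. After some calculations with incidence algebras in section \ref{sec:prelim}, we prove the main theorem in section \ref{sec:proofs}.

\section{Combinatorial setup}\label{sec:setup}

In this section we fix our conventions for equivariant sums, and then introduce the polynomials and the quotient matroids that we will compare.

\subsection{Notation}

Throughout, $M$ is a loopless matroid of rank $r$ on a finite set $E$, and $W$ is a finite group acting on $M$. The non-equivariant statements are the case of the trivial group. We write $\rk$ and $\cl$ for rank and closure in $M$, and $\cL(M)$ for the lattice of flats. A hyperplane is a flat of rank $r-1$. The stabilizer $W_F$ of a flat $F$ acts on the restriction $M|F$ and on the contraction $M/F$, both of which are loopless.

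We write $\mu(F)$ for the value $\mu(\emptyset,F)$ of the M\"obius function of $\cL(M)$. By Rota's sign theorem \cite{R}, we have $(-1)^{\rk F}\mu(F)\ge 1$.

Let $\VRep(W)$ be the ring of virtual complex representations of $W$. An element is \emph{effective} if it is the class of a representation, possibly zero. For $f\in\VRep(W)[t]$ we write $f[k]$ for the coefficient of $t^k$. For $w\in W$, we write $f^w\in\C[t]$ for the polynomial obtained by evaluating characters at $w$. The polynomials $f^w$ determine $f$. We say that $f$ is \emph{$d$-palindromic} if $t^df(t^{-1})=f(t)$.

Suppose that $S$ is a $W$-stable set of flats, and that we are given elements $f_F\in\VRep(W_F)[t]$ for $F\in S$, compatibly with conjugation. We use the shorthand
\[
\sum_{F\in S}f_F:=\sum_{[F]\in S/W}\Ind_{W_F}^W f_F\ \in\ \VRep(W)[t].
\]
By the formula for an induced character,
\begin{equation}\label{eq:char}
\Big(\sum_{F\in S}f_F\Big)^w=\sum_{F\in S,\ wF=F}f_F^w.
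\end{equation}

\subsection{The polynomials}\label{se:polys}

The polynomials $P_M,Z_M,Q_M,Y_M\in\VRep(W)[t]$ all equal $1$ when $r=0$. For $r>0$, the polynomial $P_M$ is the unique one of degree less than $r/2$ for which
\begin{equation}\label{eq:Z}
Z_M:=\sum_{F\in\cL(M)}t^{\rk F}P_{M/F}
\end{equation}
is $r$-palindromic (see \cite{GPY1,PXY,BV,BHMPW}). The other two are determined by
\begin{align}
\sum_{F\in\cL(M)}(-1)^{\rk F}Q_{M|F}\,P_{M/F}&=0,\label{eq:Q}\\
\sum_{F\in\cL(M)}(-1)^{\rk F}Y_{M|F}\,Z_{M/F}&=0.\label{eq:Y}
\end{align}
Some equivalent definitions are given in Remark \ref{rem:defs}. By induction on the rank, all four polynomials are compatible with restriction to subgroups of $W$, and $\deg Q_M<r/2$ for $r>0$. In rank one we have $P_M=Q_M=1$ and $Z_M=Y_M=1+t$.

The following is the only deep result that we use.

\begin{Theorem}[Braden--Huh--Matherne--Proudfoot--Wang \cite{BHMPW}]\label{thm:BHMPW}
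Let $W$ act on a loopless matroid $M$, and let $k\ge0$.
\begin{enumerate}
\item[(i)] The coefficients $P_M[k]$ and $Q_M[k]$ are effective.
\item[(ii)] For every flat $F$, we have $\dim P_M[k]\ge\dim P_{M/F}[k]$.
\end{enumerate}
\end{Theorem}

Part (ii) is needed only in section \ref{sec:nondeg}.

\subsection{The truncations}\label{se:trunc}

Let $r\ge2$. The \emph{truncation} $\tr M$ is the matroid on $E$ with rank function $A\mapsto\min(\rk A,r-1)$. It is loopless of rank $r-1$, and $W$ acts on it. Its proper flats are the flats $F$ of $M$ with $\rk F\le r-2$, and for these $(\tr M)|F=M|F$.

Now let $r\ge3$. Call a set $\cH$ of hyperplanes \emph{sparse} if any two distinct members meet in a flat of rank at most $r-3$. For example, a single hyperplane forms a sparse set. If $\cH$ is sparse, then no two distinct members form a modular pair, so $\cC=\cH\cup\{E\}$ is a modular cut.

By Crapo's theorem \cite[Section 7.2]{O}, there is an extension of $M$ by an element $e$ which lies in the closure of $A\subset E$ exactly when $\cl A\in\cC$. Contracting $e$ gives a matroid $\tr_\cH M$ on $E$ with rank function
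\[
\rho(A)=\begin{cases}\rk A-1&\text{if }\cl A\in\cC,\\ \rk A&\text{otherwise.}\end{cases}
\]
This matroid is loopless of rank $r-1$, and $W$ acts on it if $\cH$ is $W$-stable. For $\cH=\emptyset$ it is $\tr M$.

\section{The decomposition into $SL_2$ characters}\label{sec:main}

In this section we state the main theorem, deduce unimodality from it, and work out two examples.

\subsection{The Main Theorem}

For $r\ge2$, define
\[
G_M:=Q_M+t\,Q_{\tr M}\ \in\ \VRep(W)[t].
\]
Since $\deg Q_M<r/2$ and $\deg Q_{\tr M}<(r-1)/2$, we have $\deg G_M\le r/2$.

\begin{Theorem}\label{thm:main}
Let a finite group $W$ act on a loopless matroid $M$ of rank $r\ge2$.
\begin{enumerate}
\item[(i)] Each $G_M[k]$ is effective, and
\[
Y_M=\sum_{0\le k\le r/2}G_M[k]\,\big(t^k+t^{k+1}+\dots+t^{r-k}\big).
\]
\item[(ii)] If $1\le k\le r/2$ and $F$ is any flat of rank $r-k$, then
\[
\dim G_M[k]\ \ge\ \dim Q_{\tr M}[k-1]\ \ge\ |\mu(F)|\ \ge\ 1.
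\]
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:unimodal}
Let $W$ act on any loopless matroid $M$. For $1\le k\le r/2$, the representation $Y_M[k-1]$ is isomorphic to a proper subrepresentation of $Y_M[k]$. Thus $Y_M$ is equivariantly unimodal, and the numbers $y_k=\dim Y_M[k]$ satisfy
\[
0<y_0<y_1<\dots<y_{\lfloor r/2\rfloor}=y_{\lceil r/2\rceil}>\dots>y_{r-1}>y_r>0.
\]
\end{Corollary}

\begin{proof}
For $r\le1$ we have $Y_M=1$ or $Y_M=1+t$. For $r\ge2$, Theorem \ref{thm:main}(i) shows that the coefficients of $Y_M$ are effective, that $Y_M[k]=Y_M[r-k]$, and that
\[
Y_M[k]-Y_M[k-1]=G_M[k]\qquad(1\le k\le r/2).
\]
The right side is effective by (i) and nonzero by (ii). Finally, $y_0=|\mu(E)|$ by Lemma \ref{lem:basic} below.
\end{proof}

\begin{Remark}
Equivalently, $Y_M[j]$ is the weight space of weight $2j-r$ in the representation
\[
\bigoplus_{0\le k\le r/2}G_M[k]\otimes\Sym^{r-2k}\C^2
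\]
of $W\times SL_2$, and every summand is nonzero. We obtain this representation only up to isomorphism. We do not construct a canonical Lefschetz operator.
\end{Remark}

\subsection{Examples}\label{se:examples}

Let $M$ be the Boolean matroid of rank $r$, with $W=S_r$. Identify representations with symmetric functions. Then $P_M=h_r$ and $Z_M[k]=h_kh_{r-k}$, so that $Q_M=e_r$ and $Y_M[k]=e_ke_{r-k}$. Hence
\[
G_M[k]=e_ke_{r-k}-e_{k-1}e_{r-k+1}=s_{(2^k,1^{r-2k})}.
\]
In this case Theorem \ref{thm:main}(i) is the decomposition of the $(1,\dots,1)$ weight space of $\Lambda^r(\C^r\otimes\C^2)$ given by skew Howe duality \cite{H}. It also recovers the formula of Gao--Xie--Yang \cite{GXY} for the equivariant inverse Kazhdan--Lusztig polynomial of the circuit $\tr M$.

Next let $M$ be the projective geometry of rank $r$ over the field with $q$ elements. All its intervals have Kazhdan--Lusztig polynomial $1$, and inverting (\ref{eq:Z}) gives
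\[
y_k=q^{\binom k2+\binom{r-k}2}\binom rk_{q}=q^{\binom r2}\binom rk_{1/q}.
\]
So $y_k/y_{k-1}\to1$ as $q\to\infty$. The inequalities of Corollary \ref{cor:unimodal} therefore cannot be improved by any factor depending only on $r$ and $k$.

\section{Non-degeneracy of truncations}\label{sec:nondeg}

In this section we apply Theorem \ref{thm:main}(ii) to ordinary Kazhdan--Lusztig polynomials. We take $W$ to be trivial.

\begin{Theorem}\label{thm:nondeg}
Let $N=\tr M$ be the truncation of a loopless matroid, and suppose that $N$ has rank $m\ge1$. Then $P_N[j]>0$ and $Q_N[j]>0$ for all $0\le j<m/2$. In particular, $N$ is non-degenerate.
\end{Theorem}

\begin{proof}
Here $r=m+1$, and the condition $j<m/2$ is equivalent to $j+1\le r/2$. So the claim about $Q_N$ is Theorem \ref{thm:main}(ii) with $k=j+1$.

Now choose a flat $F$ of $M$ of rank $m-1-2j$. It is also a flat of $N$, and comparing rank functions shows that $N/F=\tr(M/F)$. This matroid has rank $2j+1$. Theorem \ref{thm:BHMPW}(ii), Lemma \ref{lem:top} below, and the first part of the proof give
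\[
P_N[j]\ \ge\ P_{N/F}[j]\ =\ Q_{N/F}[j]\ >\ 0. \qedhere
\]
\end{proof}

\begin{Corollary}
The free extension of any loopless matroid of positive rank is non-degenerate.
\end{Corollary}

\begin{proof}
The free extension is obtained by adding a coloop and then truncating.
\end{proof}

\begin{Remark}
If $r=2k\ge2$, then $Q_M[k]=0$, so the middle difference $y_k-y_{k-1}$ is exactly the top coefficient of $P_{\tr M}$. Thus the unimodality conjecture already contains a case of Kazhdan--Lusztig positivity. For $r=4$ this difference is the number of flats of rank two minus the number of flats of rank one.
\end{Remark}

\section{Preliminaries}\label{sec:prelim}

In this section we record some formal consequences of the definitions, and describe the flats of $\tr_\cH M$.

\subsection{Incidence algebras}

The next lemma is a standard type of calculation in Kazhdan--Lusztig--Stanley theory (see \cite{P} for the equivariant formalism, and \cite{GRX,GLX} for the basic properties of $Y_M$). What matters for us is that part (ii) involves only restrictions of $M$, since truncation leaves most of these unchanged.

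\begin{Lemma}\label{lem:basic}
We have the following.
\begin{enumerate}
\item[(i)] $Y_M$ is $r$-palindromic.
\item[(ii)] $\displaystyle Q_M=\sum_{F\in\cL(M)}(-t)^{r-\rk F}\,Y_{M|F}$.
\item[(iii)] $\dim Q_M[0]=\dim Y_M[0]=|\mu(E)|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $w\in W$. Let $I$ be the incidence algebra, over $\C[t,t^{-1}]$, of the poset of flats fixed by $w$. For $F\subset F'$ in this poset, put $d(F,F')=\rk F'-\rk F$, with ranks taken in $M$. Since $d$ is additive along chains, the formula
\[
\bar f(F,F')(t)=t^{d(F,F')}f(F,F')(t^{-1})
\]
defines a ring automorphism $f\mapsto\bar f$ of $I$.

Let $\zeta\in I$ be the constant function $1$. Write $K=(M|F')/F$, on which $w$ acts, and $d=d(F,F')$. Define $p,z,q,y\in I$ by
\[
p(F,F')=P_K^w,\quad z(F,F')=Z_K^w,\quad q(F,F')=(-1)^dQ_K^w,\quad y(F,F')=(-1)^dY_K^w.
\]
By (\ref{eq:char}), the definitions in section \ref{se:polys} say that
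\[
z=\bar\zeta p,\qquad \bar z=z,\qquad qp=1,\qquad yz=1.
\]
All these elements equal $1$ on the diagonal, so they are invertible. It follows that
\[
\bar y=\bar z^{-1}=y\qquad\text{and}\qquad y\bar\zeta=z^{-1}\bar\zeta=p^{-1}=q.
\]
Evaluate these two equations at $(\emptyset,E)$ and multiply by $(-1)^r$. This gives the characters of (i) and (ii) at $w$. As $w$ was arbitrary, (i) and (ii) follow.

For (iii), take $w=1$. Applying the automorphism to $y\bar\zeta=q$ gives $y\zeta=\bar q$. By the degree bound on $Q$, the element $\bar q$ becomes the identity at $t=0$. So $y$ becomes the M\"obius function at $t=0$, and $\dim Y_M[0]=(-1)^r\mu(E)=|\mu(E)|$. Setting $t=0$ in (ii) gives $Q_M[0]=Y_M[0]$.
\end{proof}

\begin{Remark}\label{rem:defs}
Left and right inverses in $I$ agree, so the roles of restriction and contraction may be exchanged in (\ref{eq:Q}) and (\ref{eq:Y}). Also $y=q\,\overline{\zeta^{-1}}$, which expresses $Y_M$ through inverse Kazhdan--Lusztig polynomials and equivariant M\"obius invariants. Any of these formulas can serve as the definition.
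\end{Remark}

The following fact is well known. We include its short proof.

\begin{Lemma}\label{lem:top}
If $r=2j+1$, then $P_M[j]=Q_M[j]$.
\end{Lemma}

\begin{proof}
For $F\ne\emptyset,E$, the corresponding term of (\ref{eq:Q}) has degree at most
\[
\frac{\rk F-1}2+\frac{r-\rk F-1}2<j.
\]
The two remaining terms add up to $P_M-Q_M$.
\end{proof}

\subsection{Flats of the truncations}

\begin{Lemma}\label{lem:flats}
Let $r\ge3$, and let $\cH$ be a sparse set of hyperplanes. The proper flats of $\tr_\cH M$ are:
\begin{enumerate}
\item[(a)] the flats of $M$ of rank at most $r-3$;
\item[(b)] the flats of $M$ of rank $r-2$ which lie in no member of $\cH$;
\item[(c)] the members of $\cH$.
\end{enumerate}
The restriction of $\tr_\cH M$ to a flat $F$ of type (a) or (b) is $M|F$. Its restriction to $H\in\cH$ is $\tr(M|H)$, which has rank $r-2$.
\end{Lemma}

\begin{proof}
We use the notation of section \ref{se:trunc}. Since $\rho(A)=\rho(\cl A)$, every flat of $\tr_\cH M$ is a flat of $M$. A flat $F$ of $M$ fails to be a flat of $\tr_\cH M$ exactly when it is covered in $\cL(M)$ by some $F'$ with $\rho(F')=\rho(F)$. This equality means that $F\notin\cC$ and $F'\in\cC$.

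The flats which are lost are therefore the hyperplanes outside $\cH$, and the flats of rank $r-2$ contained in a member of $\cH$. This gives the list. The restrictions can be read off from the formula for $\rho$.
\end{proof}

\section{Properties of the truncations}\label{sec:proofs}

In this section we apply Lemma \ref{lem:basic}(ii) to two pairs of matroids: first to $M$ and $\tr M$, and then to $\tr M$ and $\tr_\cH M$. In both cases all the terms of low rank cancel. Theorem \ref{thm:main} follows from the resulting Propositions \ref{prop:strings} and \ref{prop:compare}.

\subsection{A matroid and its truncation}

For $r\ge2$, put
\[
R_M:=\Big(\sum_{\rk H=r-1}Y_{M|H}\Big)-Y_{\tr M},
\]
where $H$ runs over the hyperplanes of $M$. Every matroid on the right has rank $r-1$. So $R_M$ is $(r-1)$-palindromic by Lemma \ref{lem:basic}(i).

\begin{Proposition}\label{prop:strings}
For $r\ge2$ we have
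\begin{align}
G_M&=Y_M-tR_M,\label{eq:GYR}\\
(1-t)\,Y_M(t)&=G_M(t)-t^{r+1}G_M(t^{-1}).\label{eq:strings}
\end{align}
\end{Proposition}

\begin{proof}
Let
\[
S=\sum_{\rk F\le r-2}(-t)^{r-\rk F}\,Y_{M|F}.
\]
Lemma \ref{lem:basic}(ii) for $M$ reads
\[
Q_M=Y_M-t\sum_{\rk H=r-1}Y_{M|H}+S.
\]
The proper flats of $\tr M$ are exactly those appearing in $S$, and they have the same restrictions as in $M$. So the same lemma for $\tr M$, multiplied by $t$, reads
\[
t\,Q_{\tr M}=t\,Y_{\tr M}-S.
\]
Adding the two equations gives (\ref{eq:GYR}).

Now replace $t$ by $t^{-1}$ in (\ref{eq:GYR}) and multiply by $t^{r+1}$. Since $Y_M$ is $r$-palindromic and $R_M$ is $(r-1)$-palindromic, we get
\[
t^{r+1}G_M(t^{-1})=t\,Y_M(t)-t\,R_M(t).
\]
Subtracting this from (\ref{eq:GYR}) gives (\ref{eq:strings}).
\end{proof}

\begin{Remark}
Eliminating $Y_M$ instead of $R_M$ gives
\[
R_M=\sum_{0\le k<r/2}G_M[k]\,\big(t^k+\dots+t^{r-1-k}\big).
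\]
So $R_M$ has the same multiplicities as $Y_M$, with every string shortened by one. This resembles the relation between nearby cycles and Beilinson's maximal extension \cite{B}. The analogy plays no part in the proofs.
\end{Remark}

\subsection{Comparison of two truncations}

\begin{Proposition}\label{prop:compare}
Let $r\ge3$, and let $\cH$ be a sparse $W$-stable set of hyperplanes. Then for $0\le j<(r-1)/2$ we have
\[
Q_{\tr M}[j]=Q_{\tr_\cH M}[j]+\sum_{H\in\cH}G_{M|H}[j].
\]
\end{Proposition}

\begin{proof}
Write $N=\tr M$ and $N'=\tr_\cH M$. Both have rank $r-1$. Apply Lemma \ref{lem:basic}(ii) to each of them and subtract.

The flats of types (a) and (b) in Lemma \ref{lem:flats} are flats of both matroids, with the same restrictions, so their terms cancel. The remaining proper flats of $N'$ are the members of $\cH$. The remaining proper flats of $N$ are the flats of rank $r-2$ which lie in a member of $\cH$. Because $\cH$ is sparse, each of these lies in exactly one member. Therefore
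\begin{align*}
Q_N-Q_{N'}
&=Y_N-Y_{N'}-t\sum_{H\in\cH}\bigg(\Big(\sum_{F\subset H,\ \rk F=r-2}Y_{M|F}\Big)-Y_{\tr(M|H)}\bigg)\\
&=Y_N-Y_{N'}-t\sum_{H\in\cH}R_{M|H},
\end{align*}
where the inner sum is taken in $\VRep(W_H)[t]$.

Each $M|H$ has rank $r-1\ge2$, so (\ref{eq:GYR}) gives $-tR_{M|H}=G_{M|H}-Y_{M|H}$. Substituting, we find that
\[
D:=Q_N-Q_{N'}-\sum_{H\in\cH}G_{M|H}\ =\ Y_N-Y_{N'}-\sum_{H\in\cH}Y_{M|H}.
\]
The first expression shows that $\deg D\le(r-1)/2$. The second shows that $D$ is $(r-1)$-palindromic. Hence for $j<(r-1)/2$ we have $D[j]=D[r-1-j]=0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The coefficients of $G_M$ are effective by Theorem \ref{thm:BHMPW}(i), applied to $M$ and to $\tr M$. Since $\deg G_M\le r/2$, equation (\ref{eq:strings}) says that
\[
(1-t)\,Y_M=\sum_{0\le k\le r/2}G_M[k]\,\big(t^k-t^{r+1-k}\big).
\]
The polynomial $1-t$ is not a zero divisor in $\VRep(W)[t]$, and cancelling it gives the formula.

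(ii) This is a statement about dimensions, so we may assume that $W$ is trivial. The first inequality holds because $Q_M[k]\ge0$, and the last is Rota's theorem. We prove
\[
Q_{\tr M}[k-1]\ge|\mu(F)|
\]
by induction on $r$. If $r=2$, then $k=1$ and both sides equal $1$.

Suppose that $r\ge3$, and choose a hyperplane $H$ containing $F$. Since $k-1<(r-1)/2$, we can apply Proposition \ref{prop:compare} with $\cH=\{H\}$ and $j=k-1$. The coefficients of $Q_{\tr_\cH M}$ are nonnegative by Theorem \ref{thm:BHMPW}(i), so
\[
Q_{\tr M}[k-1]\ \ge\ G_{M|H}[k-1].
\]
If $k=1$, then $F=H$, and the right side is $Q_{M|H}[0]=|\mu(F)|$ by Lemma \ref{lem:basic}(iii). If $k\ge2$, then $1\le k-1\le(r-1)/2$, and $F$ is a flat of $M|H$ of rank $(r-1)-(k-1)$. The inductive hypothesis for $M|H$ then gives $G_{M|H}[k-1]\ge|\mu(F)|$. This completes the proof.
\end{proof}

\begin{thebibliography}{BHMPW}

\bibitem[B]{B} A. Beilinson, How to glue perverse sheaves, in \emph{$K$-theory, arithmetic and geometry}, Lecture Notes in Math. 1289, Springer, 1987.

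\bibitem[BFMN]{BFMN} T. Braden, L. Ferroni, J. Matherne and N. Nepal, Inverse Kazhdan--Lusztig polynomials of matroids under deletion, preprint, 2025.

\bibitem[BHMPW]{BHMPW} T. Braden, J. Huh, J. Matherne, N. Proudfoot and B. Wang, Singular Hodge theory for combinatorial geometries, arXiv:2010.06088.

\bibitem[BV]{BV} T. Braden and A. Vysogorets, Kazhdan--Lusztig polynomials of matroids under deletion, \emph{Electron. J. Combin.} 27 (2020).

\bibitem[EPW]{EPW} B. Elias, N. Proudfoot and M. Wakefield, The Kazhdan--Lusztig polynomial of a matroid, \emph{Adv. Math.} 299 (2016).

\bibitem[FMSV]{FMSV} L. Ferroni, J. Matherne, M. Stevens and L. Vecchi, Hilbert--Poincar\'e series of matroid Chow rings and intersection cohomology, \emph{Adv. Math.} 449 (2024).

\bibitem[FNV]{FNV} L. Ferroni, G. Nasr and L. Vecchi, Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids, \emph{Int. Math. Res. Not.} (2023).

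\bibitem[FV]{FV} L. Ferroni and L. Vecchi, Matroid relaxations and Kazhdan--Lusztig non-degeneracy, \emph{Algebr. Comb.} 5 (2022).

\bibitem[GLX]{GLX} A. Gao, Y. Li and M. Xie, Equivariant inverse $Z$-polynomials of matroids, arXiv:2601.17314.

\bibitem[GRX]{GRX} A. Gao, X. Ruan and M. Xie, The inverse $Z$-polynomial of a matroid, preprint, 2025.

\bibitem[GX]{GX} A. Gao and M. Xie, The inverse Kazhdan--Lusztig polynomial of a matroid, \emph{J. Combin. Theory Ser. B} 151 (2021).

\bibitem[GXY]{GXY} A. Gao, M. Xie and A. Yang, The equivariant inverse Kazhdan--Lusztig polynomials of uniform matroids, \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem[GPY1]{GPY1} K. Gedeon, N. Proudfoot and B. Young, The equivariant Kazhdan--Lusztig polynomial of a matroid, arXiv:1605.01777.

\bibitem[GPY2]{GPY2} K. Gedeon, N. Proudfoot and B. Young, Kazhdan--Lusztig polynomials of matroids: a survey of results and conjectures, arXiv:1611.07474.

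\bibitem[H]{H} R. Howe, Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, in \emph{The Schur lectures (1992)}, Israel Math. Conf. Proc. 8, 1995.

\bibitem[O]{O} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[P]{P} N. Proudfoot, Equivariant incidence algebras and equivariant Kazhdan--Lusztig--Stanley theory, \emph{Algebr. Comb.} 4 (2021).

\bibitem[PXY]{PXY} N. Proudfoot, Y. Xu and B. Young, The $Z$-polynomial of a matroid, \emph{Electron. J. Combin.} 25 (2018).

\bibitem[R]{R} G.-C. Rota, On the foundations of combinatorial theory I. Theory of M\"obius functions, \emph{Z. Wahrscheinlichkeitstheorie} 2 (1964).

\end{thebibliography}

\end{document}
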